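\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb,stmaryrd,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Problem}[Definition]{Problem}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\Fso}{\mathfrak{so}}
\newcommand{\Fsp}{\mathfrak{sp}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\title{Twisted generalized Weyl algebras and lattice tilings by weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B35; 11B13; 52C22}
\keywords{Generalized Weyl algebra; primitive ideal; lattice tiling; restricted sumset}

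\begin{document}
\begin{abstract}
We list all finite-dimensional simple modules $M$ over simple Lie algebras $\Fg$ for which $U(\Fg)/\Ann M$ is a twisted generalized Weyl algebra. This solves a problem of Hartwig and Serganova and corrects their result on exterior powers. The main step answers a question of Bajnok, Berson and Just: for $2\le k\le n-2$, the sums of $k$ out of $n$ elements can run through a finite abelian group exactly once only when $(n,k)$ is $(4,2)$ or $(6,3)$.
\end{abstract}
\maketitle

\section{Introduction}
The twisted generalized Weyl (TGW) algebras of Mazorchuk and Turowska \cite{MT99,MT02} extend a construction of Bavula \cite{Bav}. They are built from a base ring and a family of commuting automorphisms $\si_i$. Hartwig and Serganova \cite{HS16} showed that, if the $\si_i$ are not required to commute, a primitive quotient $U(\Fg)/J$ for a simple Lie algebra $\Fg$ is a TGW algebra on its Chevalley generators exactly when $J$ annihilates a completely pointed simple module, that is, one with one-dimensional weight spaces. For infinite-dimensional modules their $\si_i$ do commute.

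The finite-dimensional case was taken up in \cite{HS18}. Theorem~5.10 there states that commuting $\si_i$ exist for the completely pointed modules of $\Fso_n$ and $\Fsp_{2n}$ and for all fundamental modules of $\Fsl_n$. Problem~6.1 there asks for the full list. It predicts that no other module of $\Fsl_n$, $n>2$, occurs, and leaves open the minuscule modules of $E_6$ and $E_7$.

In this paper we give the full list (Theorem \ref{thm:main}). The prediction is correct, and the $27$-dimensional modules of $E_6$ occur while the $56$-dimensional module of $E_7$ does not. The statement about fundamental modules of $\Fsl_n$ is false: for $2\le k\le n-2$, the module $\Lambda^k\K^n$ occurs only when it is $\Lambda^2\K^4$ or $\Lambda^3\K^6$.

In Section \ref{sec:tgw} we show that a completely pointed module occurs if and only if its set of weights tiles the root lattice by lattice translations. For symmetric powers, the resulting problem was solved by Bajnok, Berson and Just \cite{BBJ}. For exterior powers it is their Question~12, which we answer in Section \ref{sec:sums}. The case of $k=2$ and a cyclic group is the theorem of Graham and Sloane \cite{GS} on harmonious complete graphs. In Section \ref{sec:Lie} we treat the remaining modules and prove the classification. Section \ref{sec:open} poses the analogous problem for Lie superalgebras.

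\subsection*{Notation}
The ground field $\K$ is algebraically closed of characteristic zero. We write $[n]=\{1,\dots,n\}$, and an $r$-set is a subset of $[n]$ of size $r$. For an abelian group $G$ we put $G[d]=\{x\in G\mid dx=0\}$.

\section{Twisted generalized Weyl algebras}\label{sec:tgw}

\subsection{Definitions}
Let $R$ be a $\K$-algebra with commuting automorphisms $\si_i$ and central elements $t_i$ $(i\in I)$, and let $\mu_{ij}\in\K^\times$ for $i\ne j$. Let $\mathcal C$ be the $R$-ring with generators $X_i,Y_i$ and relations
\begin{equation}\label{eq:tgw}
\begin{gathered}
X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i\qquad(r\in R),\\
Y_iX_i=t_i,\qquad X_iY_i=\si_i(t_i),\qquad X_iY_j=\mu_{ij}Y_jX_i\quad(i\ne j).
\end{gathered}
\end{equation}
It is graded by $\Z I$, with $\deg X_i=-\deg Y_i=i$, and $\mathcal C_0$ is the image of $R$. For $g\in\Z I$ put $\si_g=\prod\si_i^{g_i}$.

\begin{Definition}
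The \emph{TGW algebra} of these data is $\mathcal C/\mathcal I$, where $\mathcal I$ is the largest graded ideal with $\mathcal I\cap\mathcal C_0=0$. It is \emph{consistent} if $R\to\mathcal C/\mathcal I$ is injective.
\end{Definition}

Consistency \cite{FH} says that the $\si_i$ are automorphisms of the degree zero component itself. This is the setting of \cite[Prob.~6.1]{HS18}, and the algebras $\mathcal A(\gamma)^\pm$ of that paper are consistent.

\subsection{A tiling criterion}
Let $\Fg$ be a simple Lie algebra with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and root lattice $Q$. Let $M$ be a finite-dimensional simple module with set of weights $\Gamma$. Then $U(\Fg)/\Ann M=\End M$ is graded by $Q$. In a graded isomorphism with a TGW algebra we allow any identification $Q\simeq\Z I$.

\begin{Definition}
The set $\Gamma$ is a \emph{lattice tile} if some subgroup $L\subseteq Q$ of index $|\Gamma|$ contains no difference of two distinct elements of $\Gamma$.
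\end{Definition}

\begin{Theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\End M$ is graded isomorphic to a consistent TGW algebra;
\item $M$ is completely pointed and $\Gamma$ is a lattice tile;
\item there is an isomorphism as in {\rm(i)} with $e_i\mapsto X_i$ and $f_i\mapsto Y_i$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $E_\beta$ be the projection onto the weight space $M_\beta$.

(i)$\Rightarrow$(ii): We have $R=\prod_\beta\End M_\beta$, so the $\si_g$ permute the $E_\beta$. By \eqref{eq:tgw}, $aE_\beta=\si_g(E_\beta)a$ for every $a$ of degree $g$. Taking a nonzero $a:M_\beta\to M_{\beta'}$ gives $\si_{\beta'-\beta}(E_\beta)=E_{\beta'}$. Hence $Q$ permutes the blocks of $R$ transitively, and all weights have the multiplicity of the highest weight. The common stabilizer $L$ of the blocks has index $|\Gamma|$ and contains no nonzero $\beta'-\beta$.

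(ii)$\Rightarrow$(iii): For $\beta\in\Gamma$ let $\beta_i$ be the unique weight congruent to $\beta+\alpha_i$ modulo $L$. Put $R=\bigoplus\K E_\beta$, $\si_i(E_\beta)=E_{\beta_i}$, $t_i=f_ie_i$ and $\mu_{ij}=1$. The $\si_i$ commute. Either $\beta_i=\beta+\alpha_i$, and then $f_ie_i$ on $M_\beta$ and $e_if_i$ on $M_{\beta_i}$ are the same scalar, or neither $\beta+\alpha_i$ nor $\beta_i-\alpha_i$ is a weight, and then $e_iM_\beta=f_iM_{\beta_i}=0$. Thus $e_i,f_i$ satisfy \eqref{eq:tgw}. We obtain a graded surjection $\mathcal C\to\End M$ which is the identity on $R$. So the data are consistent and the kernel lies in $\mathcal I$. The kernel equals $\mathcal I$ because $\End M$ is simple.

(iii)$\Rightarrow$(i): Trivial.
\end{proof}

\section{Perfect systems in abelian groups}\label{sec:sums}

\subsection{Definition and properties}
For elements $g_1,\dots,g_n$ of an abelian group $G$ and $S\subseteq[n]$ we write
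\[g_S=\sum_{i\in S}g_i,\qquad s=g_{[n]},\qquad \Sigma_r=\{g_S\mid S\text{ an $r$-set}\}.\]

\begin{Definition}
The $g_i$ form a \emph{perfect $(n,k)$-system} if $S\mapsto g_S$ is a bijection from the $k$-sets onto $G$.
\end{Definition}

For $k=1$ and $k=n-1$ these are just the enumerations of groups of order $n$.

\begin{Theorem}\label{thm:perfect}
Let $2\le k\le n-2$. A group $G$ contains a perfect $(n,k)$-system if and only if either $(n,k)=(4,2)$ and $G\simeq\Z/6$, or $(n,k)=(6,3)$ and $G\simeq\Z/20$.
\end{Theorem}

The proof occupies this section. Fix a perfect $(n,k)$-system and put $N=|G|=\binom nk$. Passing to complements, we assume $2\le k\le n/2$. By Kummer's theorem on prime powers dividing $\binom nk$, \emph{every Sylow subgroup of $G$ has order at most $n$}.

\begin{Lemma}\label{lem:distance}
If $A\ne B$ are $r$-sets with $g_A=g_B$, then $|A\setminus B|\ge k+1$. In particular, distinct $r$-sets have distinct sums if $r\le k$ or $n\le2k+1$.
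\end{Lemma}

\begin{proof}
Otherwise, since $n\ge2k$, we can add the same elements to $A\setminus B$ and $B\setminus A$ to get two $k$-sets with equal sums.
\end{proof}

\begin{Lemma}\label{lem:tournament}
Let $x\in G$, and assume $r<k$ or $n\le2k+1$. Let $V$ be the set of $i$ such that $x+g_i=g_{A_i}$ for an $r$-set $A_i$ not containing $i$. Then $i\in A_j$ or $j\in A_i$ for all distinct $i,j\in V$. Moreover $|V|\le2r+1$, and in case of equality
\[(2r+1)x=(r-1)g_V.\]
\end{Lemma}

\begin{proof}
If $i\notin A_j$ and $j\notin A_i$, then $A_i\cup\{j\}$ and $A_j\cup\{i\}$ are distinct $(r+1)$-sets with equal sums, contrary to Lemma \ref{lem:distance}. It follows that $r|V|\ge\binom{|V|}2$. If $|V|=2r+1$, then all $A_i$ lie in $V$, and exactly one of the two alternatives holds for each pair. So each $i\in V$ lies in $r$ of the sets $A_j$. Summing the equations $x+g_j=g_{A_j}$ gives the formula.
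\end{proof}

Note that the condition $i\notin A_i$ is automatic when $x\notin\Sigma_{r-1}$.

\subsection{The case $n>2k$}

\begin{Lemma}\label{lem:odd}
$n\ne2k+1$.
\end{Lemma}

\begin{proof}
Suppose $n=2k+1$. The set $Z=G\setminus\Sigma_{k-1}$ has $2N/(k+2)$ elements. Lemma \ref{lem:tournament} with $r=k$ gives $nx=(k-1)s$ for all $x\in Z$. So $Z$ lies in a coset of $G[n]$.

If $n$ is composite, Bertrand's postulate gives a prime $p$ with $k+1<p<n$. It divides $N$ but not $n$, so $|G[n]|\le N/p<|Z|$, which is absurd. If $n$ is prime, then $|G[n]|=n$, while $|Z|\ge2nk/(k+2)>n$ for $k\ge3$. Finally, if $k=2$, then $Z$ and $\{g_1,\dots,g_5\}$ are the two cosets of $G[5]$. Then all $g_i+g_j$ lie in one coset, again a contradiction.
\end{proof}

\begin{Lemma}\label{lem:small}
If $k\ge3$, then $n$ does not satisfy $2k+2\le n\le3k+2$.
\end{Lemma}

\begin{proof}
Suppose it does, and put $d=n-2k-2$. No three $r$-sets have the same sum. Indeed, their three symmetric differences would have total size at least $6(k+1)$ by Lemma \ref{lem:distance}, and each point lies in at most two of them.

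Let $c$ be the number of unordered pairs $\{U,U'\}$ of distinct $(k+1)$-sets with equal sums. Then
\[c\ge\binom n{k+1}-N=\frac{d+1}{k+1}N.\]
The sets $U,U'$ are disjoint, so the complement $W$ of their union has $d$ elements. Adding a point of $W$ to both gives $cd$ pairs of $(k+2)$-sets with equal sums, and no set is in two such pairs. Hence $2cd\le\binom n{k+2}$. This gives $(2k+3)d^2+d\le(k+1)(k+2)$, and therefore $2d^2\le k+1$.

On the other hand $2g_U=s-g_W$, and $g_U$ determines the pair. Hence $c\le|G[2]|\binom nd$, and
\[|G[2]|\ \ge\ \frac{d+1}{k+1}\binom nk\Big/\binom nd=\binom{2k+2}{k-d}\Big/\binom{k+1}{k-d}\ >\ 2^{k-d}.\]
So $2^{k-d+1}$ divides $N$ and is at most $n=2k+2+d$. For $d\le1$ this inequality forces $(n,k)=(9,3)$, but $8\nmid84$. For $d\ge2$ we have $k\ge7$ and $d\le k/3$, and the inequality fails because $2^{1+2k/3}>2+7k/3$.
\end{proof}

The next lemma is an application of Johnson's bound \cite{Joh}.

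\begin{Lemma}\label{lem:medium}
If $k\ge3$, then $n$ does not satisfy $3k+3\le n\le k^2+3k$.
\end{Lemma}

\begin{proof}
Suppose it does. Some element of $G$ is the sum of $m$ different $(k+2)$-sets, where
\[m\ge\binom n{k+2}\Big/N=\frac{(n-k)(n-k-1)}{(k+1)(k+2)}.\]
Any two of them share at most one point. If $r_l$ of them contain $l$, then $\sum r_l=m(k+2)$ and $\sum r_l^2\le m(k+1+m)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:johnson}
m\big((k+2)^2-n\big)\le n(k+1).
\end{equation}
For $(n,k)=(12,3)$ we have $m\ge4$, which violates \eqref{eq:johnson}. In general \eqref{eq:johnson} implies $F(n)\le0$, where
\[F(y)=(y-k)(y-k-1)\big((k+2)^2-y\big)-(k+1)^2(k+2)y.\]
This cubic has negative leading coefficient and $F(k)<0$, so the $y>k$ with $F(y)>0$ form an interval. Now $F(k^2+3k)=k(k+2)(k^2-7)>0$. Also $F(3k+3)=k(k+1)(k^2-2k-5)>0$ for $k\ge4$, and $F(13)=40$ for $k=3$. Hence $F(n)>0$, a contradiction.
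\end{proof}

The last range is handled by counting differences, as is done in \cite[Sec.~3]{BBJ} for sums of at most two terms.

\begin{Lemma}\label{lem:large}
If $k\ge3$ then $n\le k^2+3k$. If $k=2$ then $n\le5$.
\end{Lemma}

\begin{proof}
Assume $n\ge2k+2$. For $i\ne j$ let $\Omega_{ij}$ be the family of $(k-2)$-subsets $S$ of $J=[n]\setminus\{i,j\}$ such that $2g_i+g_S=2g_j+g_{S'}$ for some $(k-2)$-subset $S'$ of $J$. Put $\theta_{ij}=|\Omega_{ij}|/\binom{n-2}{k-2}$.

Apply Lemma \ref{lem:tournament} with $r=k-1$ to each $x\in G$. The average of $|V|$ is $(n-k+1)\binom n{k-1}/N=k$. By convexity there are at least $k(k-1)N=n(n-1)\binom{n-2}{k-2}$ triples $(x,i,j)$ with $i,j\in V$ distinct. If $i\in A_j$ and $j\notin A_i$, then $j$ belongs to the $k$-set with sum $g_{A_j}+g_i$. So there are at most $\binom n{k-1}(k-1)k$ such triples, and the same holds with $i,j$ interchanged. In the remaining triples $i\in A_j$ and $j\in A_i$. Then $A_j\setminus\{i\}$ belongs to $\Omega_{ij}$ and determines $x$. Therefore
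\begin{equation}\label{eq:average}
\sum_{i\ne j}(1-\theta_{ij})\le n(n-1)\frac{2k}{n-k+1}.
\end{equation}

Now let $2g_i\ne2g_j$. Consider the pairs $(A,B)$ of disjoint subsets of $J$ with $g_B-g_A=2g_i-2g_j$ and $|A|=|B|=a$, where $1\le a\le k-2$. Say that such a pair covers a subset of $J$ which contains $A$ and avoids $B$. Every member of $\Omega_{ij}$ is covered. A $k$-set $K$ is covered at most once, because $(K\setminus A)\cup B$ is the $k$-set with sum $g_K+2g_i-2g_j$. For a given pair, the ratio of the numbers of covered sets of sizes $k-2$ and $k$ is
\[\frac{(k-a)(k-a-1)}{(n-k-a)(n-k-a-1)}\le\frac{(k-1)(k-2)}{(n-k-1)(n-k-2)}.\]
Hence $|\Omega_{ij}|$ is at most the right side times $\binom{n-2}k$, that is,
\[1-\theta_{ij}\ge\frac{2(n-2k)}{k(n-k-2)}.\]
Let $\tau$ be the largest number of indices with a common value of $2g_i$. At least $n(n-\tau)$ ordered pairs have $2g_i\ne2g_j$, so \eqref{eq:average} yields
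\begin{equation}\label{eq:tau}
(n-\tau)(n-2k)(n-k+1)\le k^2(n-1)(n-k-2).
\end{equation}
For $r\le k$, the sums of $r$ of these $\tau$ elements are distinct and lie in one coset of $G[2]$. Thus $\binom\tau r\le|G[2]|$.

Let $k=2$. Then \eqref{eq:tau} says $\tau\ge n-4$. For $n=6,7$ this is impossible, since $N$ is odd and the $g_i$ are distinct. For $n\ge8$ it is impossible since $|G[2]|\le n/2<\binom{n-4}2$.

Let $k\ge3$ and $n>k^2+3k$. We have
\[(k^2+2k-1)(n-2k)-k^2(n-1)=(2k-1)(n-k^2-2k)>0,\]
so \eqref{eq:tau} forces $n-\tau\le k^2+2k-2$. Then $\tau\ge k+3\ge6$, and
\[n\le\tau+(\tau-3)(\tau-1)-2<(\tau-1)(\tau-2)\le\binom\tau3\le|G[2]|\le n.\]
This contradiction completes the proof.
\end{proof}

\subsection{The case $n=2k$}
In this subsection $n=2k$, so distinct sets of equal size have distinct sums. The plan is to count the relations $2g_j+g_A=g_B$ that involve all but one of the indices. We show that there must be many of them, whereas $|G[2]|=2$ allows only a few.

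\begin{Lemma}\label{lem:chi}
$G$ has exactly one character $\chi$ of order $2$, and $\chi(s)=-1$. In particular $|G[2]|=2$.
\end{Lemma}

\begin{proof}
Since $N$ is even, there is a character $\chi$ of order $2$. Let $w$ be the number of $i$ with $\chi(g_i)=-1$. Summing $\chi$ over $G$ gives
\[0=\sum_i(-1)^i\binom wi\binom{2k-w}{k-i}=\frac{\binom{2k}k}{\binom{2k}w}\sum_i(-1)^i\binom ki\binom k{w-i}.\]
The last sum is the coefficient of $z^w$ in $(1-z^2)^k$. So $w$ is odd and $\chi(s)=-1$. The product of two different characters of order $2$ would violate this.
\end{proof}

\begin{Lemma}\label{lem:three}
\begin{enumerate}[{\rm (i)}]
\item There is no relation $3g_j+g_A=g_B$ with $j\notin A\cup B$ and $|B|=|A|+3$.
\item If $X,A$ are disjoint, $|X|\in\{1,2\}$ and $2|X|+|A|=k-1$, then $2g_X+g_A\in\Sigma_{k-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) After cancelling common elements we have $|A|\le k-2$, and $2(k-2-|A|)$ indices lie outside $A\cup B\cup\{j\}$. Adding half of these to both sets, we may assume $|A|=k-2$. Write $2g_j+g_A=g_S$ with $|S|=k$. If $j\in S$, then $A\cup\{j\}$ and $S\setminus\{j\}$ are distinct sets of equal size and sum. If $j\notin S$, the same is true of $S\cup\{j\}$ and $B$. Both are impossible.

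(ii) Suppose $x=2g_X+g_A\notin\Sigma_{k-1}$. For each $i$ write $x+g_i=g_{A_i}$ with $|A_i|=k$ and $i\notin A_i$. If $X=\{j\}$, then $3g_j+g_A=g_{A_j}$. If $X=\{i,j\}$, we may assume $i\in A_j$ by Lemma \ref{lem:tournament}, and then $3g_j+g_{A\cup\{i\}}=g_{A_j\setminus\{i\}}$. Both relations contradict (i).
\end{proof}

Assume $k\ge4$ for the next three lemmas. Fix $j$, and let $\mathcal F_j$ be the set of pairs $(A,B)$ of disjoint subsets of $[n]\setminus\{j\}$ with
\[|B|=|A|+2,\qquad 2g_j+g_A=g_B.\]
Call $T\subseteq[n]\setminus\{j\}$ \emph{covered} if $2g_j+g_T=g_S$ for some $S$ of size $|T|+2$. Such an $S$ is unique and does not contain $j$. Hence $T$ is covered if and only if $A\subseteq T$ and $B\cap T=\emptyset$ for some $(A,B)\in\mathcal F_j$. This pair is unique, namely $(T\setminus S,S\setminus T)$.

Let $m_b$ be the number of pairs in $\mathcal F_j$ with $|A|=k-b$, where $2\le b\le k$. Let $\delta_r=\delta_r(j)$ be the number of uncovered sets of size $k-2-r$. Counting covered sets gives
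\begin{equation}\label{eq:cover}
\sum_{b=2}^km_b\binom{2b-3}{b-2-r}=\binom{2k-1}{k-2-r}-\delta_r\qquad(r\ge0).
\end{equation}
We have $\delta_0=0$ because $\Sigma_k=G$, and $\delta_1=0$ by Lemma \ref{lem:three}(ii). The next lemma controls $\delta_2$.

\begin{Lemma}\label{lem:star}
If $T$ is uncovered and $|T|=k-4$, then $x=2g_j+g_T$ satisfies $x+g_j\notin\Sigma_{k-1}$ and
\begin{equation}\label{eq:star}
(2k-1)x=(k-2)(s-g_j).
\end{equation}
\end{Lemma}

\begin{proof}
We have $x\notin\Sigma_{k-2}$, while $x+g_l\in\Sigma_{k-1}$ for all $l\ne j$ by Lemma \ref{lem:three}(ii). Apply Lemma \ref{lem:tournament} with $r=k-1$. It gives $V=[n]\setminus\{j\}$ and \eqref{eq:star}.
\end{proof}

Put $\nu_j=m_2$. Then $\nu_j=\sum_{l\ne j}\nu_{jl}$, where $\nu_{jl}$ counts the $(A,B)\in\mathcal F_j$ with $A\cup B=[n]\setminus\{j,l\}$.

\begin{Lemma}\label{lem:long}
We have $\nu_{jl}+\nu_{lj}\le2$, and $\nu_{jl}=0$ unless $\chi(g_j)\ne\chi(g_l)$.
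\end{Lemma}

\begin{proof}
To $(A,B)$ counted by $\nu_{jl}$ assign the $k$-set $B$. To $(A',B')$ counted by $\nu_{lj}$ assign the $k$-set $A'\cup\{j,l\}$. These sets are distinct, and their sums solve $2y=s+g_j-g_l$. Now use Lemma \ref{lem:chi}.
\end{proof}

With $w$ the odd number in the proof of Lemma \ref{lem:chi}, we obtain
\begin{equation}\label{eq:upper}
\nu_j\le2(2k-1),\qquad\sum_j\nu_j\le2w(2k-w).
\end{equation}

\begin{Lemma}\label{lem:middle}
There is no perfect $(2k,k)$-system with $k\ge4$.
\end{Lemma}

\begin{proof}
\emph{The case $k\ge6$.} Put
\[(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=\big(k(k-1),\ -3k(k-1),\ (3k-4)(k+3),\ -(k+3)(k+4)\big).\]
Dividing by the binomial coefficient on the right, one verifies the identities
\begin{align*}
\sum_{r=0}^3\lambda_r\binom{2b-3}{b-2-r}&=\frac{24(3-b)(k+1-b)(k+2-b)}{b(b+1)(b+2)}\binom{2b-3}{b-2},\\
\sum_{r=0}^3\lambda_r\binom{2k-1}{k-2-r}&=\frac{4k}{k+2}\binom{2k-1}{k-2}.
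\end{align*}
The first expression equals $k(k-1)$ for $b=2$ and is nonpositive for $3\le b\le k$. Add the equations \eqref{eq:cover} with weights $\lambda_r$, and use $\delta_0=\delta_1=0$, $\delta_3\ge0$ and $\binom{2k-1}{k-2}\ge\binom{2k-1}4$. This gives
\begin{equation}\label{eq:lower}
\nu_j\ \ge\ (2k-1)\,\frac{2(k-2)(2k-3)}{3(k+2)}-\frac{(3k-4)(k+3)}{k(k-1)}\,\delta_2(j).
\end{equation}

Suppose $2k-1$ has a prime factor $p\ne3$. Then $p\nmid k-2$, and $p\mid N$ because $kN=2(2k-1)\binom{2k-2}{k-1}$. Choose a surjection $\pi:G\to\Z/p$. The $\pi(g_j)$ are not all equal, so $\pi(g_j)\ne\pi(s)$ for some $j$. For this $j$ equation \eqref{eq:star} has no solution, and $\delta_2(j)=0$. Then \eqref{eq:lower} gives $\nu_j\ge3(2k-1)$, contrary to \eqref{eq:upper}.

Otherwise $2k-1$ is a power of $3$, and $k\ge14$. By \eqref{eq:star} and Kummer's bound, $\delta_2(j)\le|G[2k-1]|\le2k-1$. The two fractions in \eqref{eq:lower} are at least $12$ and at most $4$, respectively. So $\nu_j\ge8(2k-1)$, again contrary to \eqref{eq:upper}.

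\emph{The case $k=4$.} Adding the equations \eqref{eq:cover} with weights $1,-3,5$ gives $\nu_j=5-5\delta_2(j)$. If $\delta_2(j)=1$, then $16g_j=2s$ by \eqref{eq:star}. As $G\simeq\Z/70$, this happens for at most two $j$. Since $\sum\nu_j\le30$ by \eqref{eq:upper}, it happens for exactly two indices $j,l$, and $\sum\nu_j=30$. Then $g_j-g_l$ has order $2$, so $\chi(g_j)\ne\chi(g_l)$, and yet $\nu_{jl}=\nu_{lj}=0$. Lemma \ref{lem:long} now gives $\sum\nu_j\le28$, a contradiction.

\emph{The case $k=5$.} The weights $1,-3,5,-7$ give $\nu_j=14-5\delta_2+7\delta_3$. We claim that $\delta_2>0$ implies $\delta_3=1$. Otherwise $\emptyset$ is covered, say $2g_j=g_a+g_b$, and an uncovered singleton must be $\{a\}$ or $\{b\}$, say $\{a\}$. For $x=2g_j+g_a$ we then have $x+g_j=2g_a+g_b+g_j\in\Sigma_4$ by Lemma \ref{lem:three}(ii), contrary to Lemma \ref{lem:star}. Thus $\nu_j\ge14$ if $\delta_2(j)\le1$, and $\nu_j\ge6$ if $\delta_2(j)\le3$.

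Here $N=252$, so $H=G[9]$ has order $9$. If $\{l\}$ is uncovered, then $9g_l=3s-21g_j$ by \eqref{eq:star}. So all such $g_l$ lie in one coset of $H$. It differs from $g_j+H$, since $\chi(g_l)=-\chi(g_j)$. If no coset of $H$ contains four of the $g_i$, then $\sum\nu_j\ge60$. If some coset contains four, then no other coset contains two, since otherwise $\binom42\cdot2=12$ different $3$-sets would have their sums in one coset. These four indices then have $\delta_2\le1$, so $\sum\nu_j\ge56$. But $\sum\nu_j\le50$ by \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Lemmas \ref{lem:odd}--\ref{lem:large} exclude $n>2k$, and Lemma \ref{lem:middle} leaves only $(4,2)$ and $(6,3)$. In these cases $G$ has order $6$ or $20$, and it is cyclic by Lemma \ref{lem:chi}. Conversely, the sums of two of the numbers $0,1,2,4$ are $1,\dots,6$. The sums of three of the numbers $0,1,2,4,7,13$ are $3,5,6,\dots,22,24$, which are distinct modulo $20$. (These numbers begin the Conway--Guy sequence \cite{CG}.)
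\end{proof}

\section{Relation to simple Lie algebras}\label{sec:Lie}

We use the following classification.

\begin{Theorem}[{\cite[Thm.~4.6.3]{Howe}}]\label{thm:Howe}
The nontrivial finite-dimensional completely pointed simple modules over simple Lie algebras are:
\begin{itemize}
\item the symmetric and exterior powers of the natural module of $\Fsl_n$ and of its dual;
\item the natural modules of $\Fso_n$ and $\Fsp_{2n}$, and the spin and half-spin modules of $\Fso_n$;
\item the $14$-dimensional module of $\Fsp_6$ with highest weight $\omega_3$;
\item the modules of dimension $7$ for $G_2$, $27$ for $E_6$ and $56$ for $E_7$.
\end{itemize}
\end{Theorem}

\subsection{Types $E_6$ and $E_7$}
We normalize the roots to have square length $2$.

\begin{Lemma}\label{lem:E6}
The weights of a $27$-dimensional simple module of $E_6$ form a lattice tile.
\end{Lemma}

\begin{proof}
Let $\theta$ be a Coxeter element of a root subsystem of type $A_2^3$. Then $\theta^2+\theta+1=0$, so $L=(1-\theta)Q$ has index $\det(1-\theta)=27$ in $Q$. Since $|(1-\theta)x|^2=3|x|^2$, nonzero vectors of $L$ have square length at least $6$. The weights have square length $4/3$, so their differences have square length at most $16/3$.
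\end{proof}

\begin{Lemma}\label{lem:E7}
The weights of the $56$-dimensional simple module of $E_7$ do not form a lattice tile.
\end{Lemma}

\begin{proof}
The weights are $\pm(\ep_i+\ep_j)$, $1\le i<j\le8$, where $\sum\ep_i=0$ and $(\ep_i,\ep_j)=\delta_{ij}-\frac18$. They span the weight lattice $P$ and lie in the nontrivial coset of $Q$, which has index $2$. Suppose that $L$ gives a tiling. Then $|P/L|=112$, and $\Gamma$ maps bijectively onto the nontrivial coset of $Q/L$.

\emph{Step 1: the group.} A character of $P/L$ which is nontrivial on $Q/L$ has sum $0$ over $\Gamma$. A character with values $\pm1$ is given by $\ep_i+\ep_j\mapsto\eta\,\eta_i\eta_j$ for certain signs $\eta,\eta_i$. Its sum over $\Gamma$ is $\eta\big((\sum\eta_i)^2-8\big)\ne0$. So $P/L$ has only one character of order $2$, and $P/L\simeq\Z/7\times\Z/16$. Let $\pi$ and $\phi$ be the two projections. Each fibre $\Gamma_a=\Gamma\cap\pi^{-1}(a)$ is mapped by $\phi$ bijectively onto the odd residues modulo $16$. Extend $\pi$ and $\phi$ to the span of the $\ep_i$, with values $x_i\in\Z/7$ and $c_i\in\mathbb Q/16\Z$.

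\emph{Step 2: the map $\pi$.} The fibre $\Gamma_0$ consists of four pairs of opposite weights, and non-proportional weights have inner product $\pm\frac12$. Choosing signs, we see that $\Gamma_0$ contains either four weights with mutual products $\frac12$, or three with mutual products $-\frac12$. The Weyl group is transitive on each kind of configuration. Indeed, the successive stabilizers $W(E_6)$, $W(D_5)$, $W(A_4)$ act on the possible next weights with orbits of size $27$; $16$ or $10$; and $10$.

In the first case we may assume that $\ep_1+\ep_j\in\Gamma_0$ for $2\le j\le5$. After rescaling $\pi$ we have $x=(-1,1,1,1,1,p,q,r)$ with $p+q+r=4$. Among the $28$ sums $x_i+x_j$, zero occurs four times and each of the classes $\pm1,\pm2,\pm3$ occurs eight times. The value $2$ occurs at least six times, and each of $1+p$, $1+q$, $1+r$ is repeated four times. So these three differ from $0$ and $\pm2$, that is, $p,q,r\in\{0,2,3,5\}$. Up to order, $(p,q,r)$ is $(0,2,2)$ or $(3,3,5)$. In both cases the class $\pm3$ occurs at least nine times, a contradiction.

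In the second case we may assume $x_1+x_2=x_3+x_4=x_5+x_6=0$, and then $x_7+x_8=0$. No other sum vanishes, so the $x_i$ are $0,0,\pm1,\pm2,\pm3$. Relabel the indices as $\infty,0,1,\dots,6$, so that $x_\infty=0$ and $x_a=a$.

\emph{Step 3: the map $\phi$.} The values of $\phi$ on $\Gamma_1$ are
\[c_\infty+c_1,\ \ c_0+c_1,\ \ c_2+c_6,\ \ c_3+c_5,\ \ -c_\infty-c_6,\ \ -c_0-c_6,\ \ -c_1-c_5,\ \ -c_2-c_4.\]
The values on $\Gamma_2$ and $\Gamma_4$ are obtained by repeatedly doubling the indices modulo $7$. The odd residues add up to $0$ modulo $16$. Hence $c_1-c_6=c_2-c_5=c_4-c_3$; call this element $d$. Put
\[C_1=c_1+c_5,\qquad C_2=c_2+c_3,\qquad C_4=c_4+c_6.\]
These are odd residues. Using $\sum c_i=0$, the eight values above become $\pm C_1$ and $b\pm C_2$, where $b$ runs through
\[b_1=c_\infty+c_1+C_2,\qquad b_2=c_0+c_1+C_2,\qquad b_3=-d.\]
Moreover $b_1+b_2+b_3=0$, and
\begin{equation}\label{eq:doubles}
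(2b_1,2b_2,2b_3)=(d+c_\infty-c_0,\ d-c_\infty+c_0,\ -2d).
\end{equation}
Divide by the unit $C_2$. The odd residues other than $\pm C_1/C_2$ are then split into three pairs of the form $y\pm1$, and such a splitting is unique:
\[\begin{array}{c|cccc}
C_1/C_2&\pm1&\pm3&\pm5&\pm7\\\hline
b_i/C_2&4,8,12&0,6,10&2,8,14&0,4,12
\end{array}\]
Since $\sum b_i=0$, the ratio is $\pm3$ or $\pm7$. Up to order, \eqref{eq:doubles} is $(0,4,12)$ in the first case and $(0,8,8)$ in the second. The right side of \eqref{eq:doubles} is the same for $\Gamma_1$, $\Gamma_2$ and $\Gamma_4$. So $C_1/C_2$, $C_2/C_4$, $C_4/C_1$ are all $\pm3$ or all $\pm7$. Their product is $1$, but neither $3^3$ nor $7^3$ is $\pm1$ modulo $16$.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{thm:main}
Let $\Fg$ be a simple Lie algebra and $M$ a nontrivial finite-dimensional simple $\Fg$-module. Then $U(\Fg)/\Ann M$ is graded isomorphic to a consistent TGW algebra if and only if $M$ is one of the following:
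\begin{enumerate}[{\rm (i)}]
\item any simple module of $\Fsl_2$;
\item the natural module of $\Fsl_n$, $\Fso_n$ or $\Fsp_{2n}$, or its dual;
\item a spin or half-spin module of $\Fso_n$;
\item $\Lambda^2\K^4$ for $\Fsl_4$, or $\Lambda^3\K^6$ for $\Fsl_6$;
\item the $14$-dimensional module of $\Fsp_6$ with highest weight $\omega_3$;
\item the $7$-dimensional module of $G_2$, or a $27$-dimensional simple module of $E_6$.
\end{enumerate}
In each case the isomorphism can be chosen so that $e_i\mapsto X_i$ and $f_i\mapsto Y_i$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:criterion} we must decide which modules in Theorem \ref{thm:Howe} have a lattice tile as set of weights. This property is preserved by duality.

Let $\Fg=\Fsl_n$. A subgroup $L$ determines elements $g_i=\ep_i-\ep_n+L$ of $Q/L$. Conversely, any elements $g_1,\dots,g_n$ of an abelian group define a homomorphism on $Q$ by $\ep_i-\ep_j\mapsto g_i-g_j$. Thus the weights of $\Lambda^k\K^n$ form a lattice tile if and only if there is a perfect $(n,k)$-system. By Theorem \ref{thm:perfect} this leaves the natural module, its dual and (iv).

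In the same way, a tiling for $S^m\K^n$ amounts to $n$ elements whose sums of $m$ terms, with repetitions allowed, represent each element of a group exactly once. By \cite[Thm.~2]{BBJ} such elements exist only if $m=1$ or $n=2$. For $n=2$ we may take $0,1\in\Z/(m+1)$.

For the spin and half-spin modules, with $\Fg$ of rank $n$, take $L=2\Z^n$, as is implicit in \cite{HS18}. For the modules in the table below, take $L$ to be the kernel on $Q$ of the given map. It sends the weights bijectively onto a coset of the image of $Q$.
\[\begin{array}{l|l|l}
\Fg&\text{weights}&\text{map}\\\hline
\Fso_{2n+1}&0,\ \pm\ep_i&\ep_i\mapsto i\in\Z/(2n+1)\\
\Fso_{2n},\ \Fsp_{2n}&\pm\ep_i&\ep_i\mapsto2i-1\in\Z/4n\\
\Fsp_6&\pm\ep_i,\ \pm\ep_1\pm\ep_2\pm\ep_3&\ep_1,\ep_2,\ep_3\mapsto1,3,9\in\Z/28\\
G_2&0,\ \pm\ep_i\quad(\ep_1+\ep_2+\ep_3=0)&\ep_1,\ep_2,\ep_3\mapsto1,2,4\in\Z/7
\end{array}\]
Types $E_6$ and $E_7$ are settled by Lemmas \ref{lem:E6} and \ref{lem:E7}.
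\end{proof}

\begin{Remark}
The smallest counterexample to the last assertion of \cite[Thm.~5.10]{HS18} is $\Lambda^2\K^5$. The argument there restricts the automorphisms $\si_i$ from the spin module of $\Fso_{2n+1}$ to its summand $\Lambda^k\K^n$. On the weights, viewed as vectors in $\{0,1\}^n$, the automorphism $\si_i$ with $i<n$ flips the coordinates $i$ and $i+1$. This need not preserve the sum of the coordinates, so the restriction is not defined.
\end{Remark}

\begin{Remark}
Together with the results of \cite{HS16} recalled in the introduction, Theorem \ref{thm:main} determines all primitive quotients of $U(\Fg)$ that are consistent TGW algebras on their Chevalley generators. Apart from $\K$, they come from the modules (i)--(vi) and from the infinite-dimensional completely pointed simple modules.
\end{Remark}

\section{Open problems}\label{sec:open}

\begin{Problem}
Extend Theorem \ref{thm:main} to $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$ and the exceptional Lie superalgebras. The proof of Theorem \ref{thm:criterion} carries over, with $\mu_{ij}=-1$ when $e_i$ and $e_j$ are both odd. For the $\mathfrak{gl}(1|n)$-module $S^k\K^{1|n}$ the weights correspond to the subsets of $[n]$ of size at most $k$. The problem therefore contains the existence question for perfect restricted bases \cite{BBJ}, which include the tilings coming from the binary Golay code and the repetition codes \cite{WS}.
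\end{Problem}

\end{document}
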